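\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\diam}{diam}
\newcommand{\D}{\mathcal{D}}
\newcommand{\minus}{\smallsetminus}

\begin{document}

\title{Cube complexes from divisions via finite supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haulmark and Manning showed that a group acting on a path connected space with a suitable system of divisions acts on a $\CAT(0)$ cube complex. We describe the vertices of their complex explicitly, and obtain a short proof of their theorem which needs no Baire category argument, no auxiliary wallspace, and no finiteness hypothesis on the action. The same description gives a short dynamical proof of their formula for the limit set of a vertex stabilizer in a hyperbolic group.
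\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Haulmark and Manning \cite[Theorem A]{HM}, which turns an action on a space with a system of divisions into an action on a cube complex. We obtain the same complex under weaker hypotheses. Our description of it also shortens considerably the proof of their theorem on vertex stabilizers \cite[Theorem B]{HM}. We begin with their terminology.

\begin{definition}
A \emph{division} $D=(C_D,\{M_D^+,M_D^-\})$ of a topological space $M$ is a partition of $M$ into a closed nowhere dense set $C_D$ and two nonempty open sets $M_D^\pm$ such that $\overline{M_D^\pm}=M_D^\pm\cup C_D$. We call $C_D$ the \emph{cut set} and $M_D^\pm$ the \emph{sides} of $D$.
\end{definition}

\begin{definition}
A collection $\D$ of divisions is \emph{point-convergent} if only finitely many of its members share any one cut set, and if, for every sequence $(C_n)$ of distinct cut sets of members of $\D$, at most one point of $M$ occurs as a limit of points $x_n\in C_n$.
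\end{definition}

A path connected space $M$ has \emph{no path cut point} if $M\minus\{p\}$ is path connected for every $p\in M$. The following is in force throughout.

\begin{assumption}\label{as:main}
The space $M$ is path connected and $T_1$, has more than one point, and has no path cut point. A group $G$ acts on $M$ by homeomorphisms, preserving a point-convergent collection $\D$ of divisions.
\end{assumption}

In \cite[Assumption 1.7]{HM} it is required in addition that $M$ be a Baire space, that $G$ be countable, that $\D$ consist of finitely many orbits, and that the stabilizer of each division have finite index in that of its cut set.

From now on, ``division'' means a member of $\D$, and ``side'' means a side of such a division. Here is the entire construction.

\begin{definition}\label{def:X}
A \emph{vertex} is a set $v$ of sides with the following properties.
\begin{enumerate}
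\item[(V1)] Exactly one side of each division $D$, written $h_v(D)$, belongs to $v$.
\item[(V2)] Any two members of $v$ intersect.
\item[(V3)] Some finite set $S\subseteq M$ has at least two points in every member of $v$.
\end{enumerate}
We call $S$ a \emph{support} of $v$. Join two vertices by an edge if they differ on exactly one division. The complex $X(\D)$ is obtained from this graph by filling in a cube wherever the $1$--skeleton of one appears.
\end{definition}

\begin{restatable}{thmA}{mainthm}\label{thm:main}
Under Assumption~\ref{as:main}, $X(\D)$ is a $\CAT(0)$ cube complex with a $G$--action, and its hyperplanes are in $G$--equivariant bijection with $\D$. In particular, the hyperplane stabilizers are exactly the division stabilizers.
\end{restatable}

The proof is in Section~\ref{sec:cubes}. Hyperplane stabilizers alone do not determine a cube complex, so we also check there that $X(\D)$ is the complex of \cite{HM} whenever the hypotheses of that paper hold (Proposition~\ref{prop:same}). Thus their results about it, including the theorem on cut point trees \cite[Theorem C]{HM}, which we do not revisit, apply unchanged.

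In Section~\ref{sec:limit} we use supports to find the limit set $\Lambda(G_v)$ of the stabilizer $G_v$ of a vertex.

\begin{restatable}{thmA}{limitthm}\label{thm:limit}
Suppose that Assumption~\ref{as:main} holds for the action of a hyperbolic group $G$ on $M=\partial G$. Then every vertex $v$ of $X(\D)$ satisfies
\[ \Lambda(G_v)=\bigcap_{D\in\D}\big(h_v(D)\cup C_D\big). \]
\end{restatable}

\subsection{Relation to the work of Haulmark--Manning and others}
Haulmark and Manning, generalizing Cashen--Macura \cite{CM11}, use the Baire property to find points lying in no cut set. They make the triples of such points into a wallspace by majority vote, and then apply the cubulation theorem of \cite{CN05,Nica04}, which produces a connected component of a graph of ultrafilters. Condition (V3) describes that component outright, so these three steps can be omitted. All that we quote in proving Theorem~\ref{thm:main} is the standard dictionary between median graphs and cube complexes.

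The saving is larger for Theorem~\ref{thm:limit}. The proof in \cite{HM} shows that division stabilizers are quasiconvex, deduces from bounded packing that the action is cocompact, invokes the work of Groves--Manning \cite{GM23} on improper actions, and modifies quasigeodesic rays by an induction bounded by the dimension. We need none of this. We use instead the theorem of Bestvina--Mess that $\partial G$ is locally connected.

The contribution of this note is condition (V3) and the use made of it. Several other ingredients are borrowed. The argument with two paths in Lemma~\ref{lem:finite} is adapted from \cite[Lemma 3.2]{HM}, and the majority vote of \cite{CM11,HM} survives in Lemma~\ref{lem:exist}. Consistent choices of open sides appear in \cite[Section 2.1]{CM11}. Reversing a minimal halfspace is due to Sageev \cite{Sag95}, and the approach through median graphs follows Roller \cite{Rol98} and Nica \cite{Nica04}. Families satisfying (V2) are the linked systems of de Groot, and (V3) is a relative of the finitely determined systems of \cite{GJV68}. The pigeonhole argument in Proposition~\ref{prop:limit}\eqref{itm:conical} is applied to cut sets, in place of vertices, in \cite[Proposition 4.3]{HM}, where a version of that proposition is also credited to Ha\"issinsky--Paoluzzi--Walsh.

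\section{Preliminaries}

\subsection{Median graphs}\label{ss:median}
Let $d$ be the path metric of a connected graph. A vertex $m$ is \emph{between} $u$ and $v$ if $d(u,m)+d(m,v)=d(u,v)$. The graph is \emph{median} if, for any three vertices, exactly one vertex is between each two of them.

\begin{theorem}[{\cite[Theorem 6.1]{Che00}; see also \cite{Rol98}}]\label{thm:median}
Filling in the cubes of a median graph yields a $\CAT(0)$ cube complex.
\end{theorem}

Each hyperplane of a $\CAT(0)$ cube complex separates it into two parts, and the distance between two vertices in the $1$--skeleton is the number of hyperplanes separating them \cite[Section 4]{Sag95}. So the hyperplane dual to an edge $vw$ is the only one separating $v$ from $w$, and it partitions the vertices into those nearer to $v$ and those nearer to $w$. In particular a hyperplane is determined by its partition of the vertices.

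\subsection{Sides}\label{ss:sides}
The side opposite to a side $A$ is $A^*=M\minus\overline A$, so a side determines its division. Since sides are open, any two sides $A,B$ satisfy
\begin{equation}\label{eq:disjoint}
A\cap B=\emptyset \iff B\subseteq A^*.
\end{equation}
Nonempty open subsets of $M$ are infinite: a point of a finite open set would be both open and closed, since $M$ is $T_1$. Hence (V3) is preserved when a side is added to a family, as we may add two of its points to the support.

\section{Cubes from finite supports}\label{sec:cubes}

In this section we prove Theorem~\ref{thm:main}. Point-convergence and the absence of path cut points enter only through the first lemma.

\begin{lemma}\label{lem:finite}
Let $S\subseteq M$ be finite. All but finitely many divisions have a side which omits at most one point of $S$.
\end{lemma}

\begin{proof}
Otherwise $\#S\ge2$, and there are divisions $D_1,D_2,\ldots$ with distinct cut sets $C_n$, none of which has such a side. A path missing $C_n$ stays in one side of $D_n$. So if a path $\sigma\colon[0,1]\to M$ omits at most one point of $S$, there are points $\sigma(t_n)\in C_n$, and along a subsequence they converge to a point of $\sigma$.

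Apply this to a path through all of $S$, obtaining a limit $p$. Apply it again, within the resulting subsequence, to a path in $M\minus\{p\}$ through all of $S\minus\{p\}$. This gives a second limit $q\ne p$, contrary to point-convergence.
\end{proof}

\begin{lemma}\label{lem:exist}
Every side belongs to a vertex.
\end{lemma}

\begin{proof}
Choose three points in the given side, and consider the family of all sides containing at least two of them. It satisfies (V2) and (V3), and by Lemma~\ref{lem:finite} it includes a side of all but finitely many divisions. Treat the remaining divisions one at a time, as follows. Let $B,B^*$ be the sides of one of them. If $B$ meets every member of the current family, add $B$. If not, then $B^*$ contains a member by \eqref{eq:disjoint} and so meets every member; add $B^*$. Each step preserves (V2) and (V3), so the final family is a vertex.
\end{proof}

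\begin{lemma}\label{lem:distance}
Any two vertices $v,w$ are joined by an edge path, and $d(v,w)=\#(v\minus w)$.
\end{lemma}

\begin{proof}
Let $S$ be the union of a support of $v$ and a support of $w$. If $v$ and $w$ differ on a division, then each of its sides contains two points of $S$. So $v\minus w$ is finite by Lemma~\ref{lem:finite}. Any path from $v$ to $w$ has at least $\#(v\minus w)$ edges, and we find one of this length by induction.

If $v\ne w$, choose $A\in v\minus w$ minimal under inclusion, and form $v'$ from $v$ by replacing $A$ with $A^*\in w$. If some $B\in v\minus\{A\}$ missed $A^*$, we would have $B\subsetneq A$ by \eqref{eq:disjoint} and $B\notin w$ by (V2), contradicting minimality. So $v'$ is a vertex adjacent to $v$, and $\#(v'\minus w)=\#(v\minus w)-1$.
\end{proof}

We can now prove the main result, whose statement we recall.

\mainthm*

\begin{proof}
The graph of Definition~\ref{def:X} is nonempty by Lemma~\ref{lem:exist} (it is a point if $\D=\emptyset$) and connected by Lemma~\ref{lem:distance}. The group acts on it by $gv=\{gA\mid A\in v\}$.

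By the distance formula, a vertex is between $u$ and $v$ exactly when it contains $u\cap v$. So a vertex is between each two of $u,v,w$ exactly when it contains
\[ m=(u\cap v)\cup(v\cap w)\cup(w\cap u). \]
The set $m$ satisfies (V1). It satisfies (V2) because any two of its members lie together in one of $u,v,w$, and (V3) because we may take the union of three supports. Thus $m$ is a vertex, and by (V1) it is the only vertex containing $m$. By Theorem~\ref{thm:median}, $X(\D)$ is $\CAT(0)$.

Label each edge by the division on which its endpoints differ. If $vw$ has label $D$, the distance formula shows that a vertex $u$ is nearer to $v$ than to $w$ exactly when $h_u(D)=h_v(D)$. So the hyperplane dual to $vw$ partitions the vertices according to their side of $D$. It therefore separates the endpoints of an edge if and only if that edge has label $D$. Every division is a label, since by Lemma~\ref{lem:exist} each of its sides lies in a vertex, and these two vertices are joined by a path. The labelling is equivariant, so it gives the required bijection.
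\end{proof}

\subsection{Comparison with the wallspace of triples}
Assume for this subsection that $M$ is a Baire space and $\D$ is countable, as is the case in \cite{HM}. Let $\Theta$ be the set of three-point subsets of $M_\D=M\minus\bigcup_{D}C_D$. Each side $A$ gives a halfspace
\[ W_A=\{t\in\Theta\mid \#(t\cap A)\ge2\}, \]
whose complement is $W_{A^*}$. An \emph{ultrafilter} is a choice of one halfspace from each complementary pair such that any two chosen halfspaces meet. It is \emph{principal} if it consists of the halfspaces containing some fixed $t\in\Theta$. The ultrafilters with no infinite strictly descending chain form a graph, two being adjacent when they differ on a single pair. The complex of \cite[Definition 3.3]{HM} is the component of this graph containing the principal ultrafilters, with its cubes filled in.

\begin{proposition}\label{prop:same}
The map $A\mapsto W_A$ induces a $G$--equivariant isomorphism from $X(\D)$ to this complex.
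\end{proposition}

\begin{proof}
The set $M_\D$ is dense by the Baire property. It has infinitely many points in each nonempty open set, since deleting finitely many points from such a set leaves it open and nonempty. So if $A$ meets $B$, then $W_A$ meets $W_B$. The converse holds because any two pairs in a triple overlap. By \eqref{eq:disjoint} it follows that $W_A\subseteq W_B$ if and only if $A\subseteq B$. Thus $A\mapsto W_A$ equivariantly identifies the sets of sides satisfying (V1) and (V2) with the ultrafilters.

A vertex $v$ has no infinite strictly descending chain: given $A\in v$, choose a vertex $w$ containing $A^*$; every member of $v$ contained in $A$ lies in the finite set $v\minus w$. The vertices span a connected graph, and (V3) is unaffected by changing one side, so they form a whole component of the graph of ultrafilters. It contains the principal ultrafilter of each $t\in\Theta$, because that ultrafilter has support $t$.
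\end{proof}

\section{Limit sets from supports}\label{sec:limit}

In this section $(M,\rho)$ is a compact metric space, and Assumption~\ref{as:main} continues to hold. We first need a metric counterpart of Lemma~\ref{lem:finite}.

\begin{lemma}\label{lem:large}
Suppose $M$ is locally connected, and let $\epsilon>0$. There are only finitely many vertices all of whose members have diameter greater than $\epsilon$.
\end{lemma}

\begin{proof}
Two such vertices can differ only on divisions with both sides of diameter greater than $\epsilon$. It suffices to show that there are finitely many such divisions. If not, choose a sequence of them, $D_n$, with distinct cut sets $C_n$. These are nonempty because $M$ is connected, so after passing to a subsequence some points $c_n\in C_n$ converge to a point $p$. There are points $a_n,b_n$ on opposite sides of $D_n$, both at distance at least $\epsilon/2$ from $p$. We may assume $a_n\to a$ and $b_n\to b$.

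Let $K\subseteq M\minus\{p\}$ be the union of a path from $a$ to $b$ and compact connected neighborhoods of $a$ and $b$. For large $n$ the connected set $K$ contains $a_n$ and $b_n$, so it contains a point of $C_n$. A subsequence of these points converges to some $q\in K$. Since $q\ne p$, this contradicts point-convergence.
\end{proof}

\subsection{Convergence actions}
We recall some standard notions; see \cite{Tuk94,Bow99}. The group $G$ is a \emph{convergence group} on $M$ if every sequence of distinct elements has a subsequence $(g_n)$ with an \emph{attracting point} $x$ and a \emph{repelling point} $r$, meaning that $g_n\to x$ locally uniformly on $M\minus\{r\}$. Passing to inverses exchanges $x$ and $r$. For $H\le G$, the \emph{limit set} $\Lambda(H)$ is the set of attracting points of such sequences in $H$.

A point $x$ is a \emph{conical limit point} of $H$ if there are $g_n\in H$ and $a\neq b$ with $g_nx\to a$ and $g_ny\to b$ for all $y\ne x$. Such a point lies in $\Lambda(H)$. Indeed, since $M$ is infinite the $g_n$ take infinitely many values, and the repelling point of a subsequence as above can only be $x$.

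\begin{proposition}\label{prop:limit}
Suppose $G$ is a convergence group on $M$. Let $v$ be a vertex, and put $L_v=\bigcap_{A\in v}\overline A$.
\begin{enumerate}
\item\label{itm:contain} The limit set $\Lambda(G_v)$ is contained in $L_v$.
\item\label{itm:conical} If $M$ is locally connected, then every conical limit point of $G$ lying in $L_v$ is a conical limit point of $G_v$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a support $S$ of $v$.

\eqref{itm:contain} Let $(g_n)$ be a sequence in $G_v$ with attracting point $x$ and repelling point $r$, and let $A\in v$. Each $g_n^{-1}A$ belongs to $v$, so it contains a point $s_n$ of the finite set $S\minus\{r\}$. The points $g_ns_n\in A$ converge to $x$, so $x\in\overline A$.

\eqref{itm:conical} Let $x\in L_v$, and suppose $g_nx\to a$ and $g_ny\to b\ne a$ for all $y\ne x$. Put $\epsilon=\rho(a,b)/2$. For all large $n$,
\[ \rho(g_nx,g_ns)>\epsilon\quad\text{for every } s\in S\minus\{x\}. \]
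Every $A\in v$ has $x$ in its closure and contains a point of $S\minus\{x\}$. So for these $n$, every member $g_nA$ of the vertex $g_nv$ has diameter greater than $\epsilon$. By Lemma~\ref{lem:large} we may pass to a subsequence along which $g_nv$ is constant. The elements $k_n=g_1^{-1}g_n$ then lie in $G_v$, and they satisfy $k_nx\to g_1^{-1}a$ and $k_ny\to g_1^{-1}b$ for all $y\ne x$.
\end{proof}

\subsection{Hyperbolic groups}
We use two classical facts about a hyperbolic group $G$ with infinite boundary. First, $G$ is a convergence group on the compact metrizable space $\partial G$, and every point of $\partial G$ is a conical limit point of $G$; see \cite{Bow99}. Second, if $\partial G$ is connected and has no cut point, then it is locally connected \cite[Section 3]{BM91}.

\limitthm*

\begin{proof}
The right-hand side is $L_v$. By Assumption~\ref{as:main}, $\partial G$ is connected and has no cut point, so it is locally connected. Every point of $L_v$ is a conical limit point of $G$, so the two parts of Proposition~\ref{prop:limit} give the two inclusions.
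\end{proof}

\begin{remark}
The equality can fail for relatively hyperbolic groups, as observed in \cite[Section 5]{HM}. Proposition~\ref{prop:limit} shows that for a geometrically finite action on a locally connected $M$, where every point is conical or bounded parabolic, the difference $L_v\minus\Lambda(G_v)$ consists of parabolic points.
\end{remark}

\end{document}
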